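\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\PP{\mathbb P}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\hh}{\widehat h}
\newcommand{\sR}{{}^*\R}
\newcommand{\cK}{\mathcal K}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\size}{size}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}
\title{Uniform Zilber--Pink--Bogomolov bounds in powers of abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\pagestyle{headings}
\markright{UNIFORM ZILBER--PINK--BOGOMOLOV BOUNDS}

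\begin{abstract}
We bound the solutions of approximate linear relations on a subvariety of a power of an abelian variety, uniformly in the abelian variety and in the relation. For a curve of genus $g>2n$, the $n$-tuples of algebraic points of height at most $T$ whose N\'eron--Tate matrix has a small eigenvalue lie in a proper closed subset of degree at most $c(\log T)^\kappa$, with constants depending only on $g$.
\end{abstract}

Let $X/\Qb$ be a smooth projective curve of genus $g$, embedded in its Jacobian by an Abel--Jacobi map $\iota:X\to J$. For $x=(x_1,\ldots,x_n)\in X(\Qb)^n$, put
\[
\lambda(x):=\text{the least eigenvalue of the N\'eron--Tate matrix }\big(\langle\iota x_i,\iota x_j\rangle\big)_{i,j}.
\]
Thus $\lambda(x)=0$ exactly when the points $\iota x_i$ are linearly dependent. For $n<g$, the Zilber--Pink conjecture predicts that the zeroes of $\lambda$ are not Zariski dense. Dogra \cite{dogra} proved this for small $n$ when $X$ has highly degenerate reduction, by extending the method with which Katz, Rabinoff and Zureick-Brown \cite{KRB} had obtained uniform Manin--Mumford bounds for such curves.

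Much more is known when $n=1$. By the uniform Bogomolov theorem \cite{DGH}, \cite{kuhne}, the inequality $\lambda(x)\le\varepsilon$ has at most $c$ solutions, where $\varepsilon$ and $c$ depend only on $g\geq2$. The subject of this paper is the analogue for $n>1$, in which linear relations are only required to hold approximately.

\subsection{Statement of results}
For a non-zero abelian variety $A/\Qb$, let $\eta(A)$ be the minimum of $\max\{1,h_{\rm Fal}(B)\}$ over its non-zero abelian subvarieties $B$. So $\eta(A)\geq1$ always, and $\eta(A)=\max\{1,h_{\rm Fal}(A)\}$ if $A$ is simple. The degree of a closed set is the sum of the degrees of its components.

\begin{theorem}\label{thm:curves}
Let $g>2n$. There are $\varepsilon,c,\kappa>0$, depending only on $g$, such that the following hold for every $X$ and $\iota$.
\begin{enumerate}
\item For each non-zero $m\in\Z^n$, the $x\in X(\Qb)^n$ with
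\[
\hh\Big(\sum m_i\,\iota x_i\Big)\le\varepsilon\,\eta(J)\sum m_i^2
\]
lie in a proper closed subset of $X^n$ of degree at most $c$.
\item For each $T\ge2$, the $x\in X(\Qb)^n$ with $\max_i\hh(\iota x_i)\le T\eta(J)$ and $\lambda(x)\le\varepsilon\eta(J)$ lie in a proper closed subset of $X^n$ of degree at most $c(\log T)^\kappa$.
\end{enumerate}
\end{theorem}

Nothing is assumed about the reduction of $X$, the endomorphisms of $J$, or the fields of definition. Part (1) implies that the essential minimum of $m_1\iota(X)+\cdots+m_n\iota(X)$ is at least $\varepsilon\eta(J)\sum m_i^2$, which is the correct order of growth in $m$.

Theorem \ref{thm:curves} is a special case of a result for arbitrary subvarieties. A symmetric ample line bundle $L$ on $A$ defines degrees and a canonical height $\hh$ on $A^n$. For $V\subset A^n$, a matrix $\varphi\in M_n(\Z)$ and a subgroup $\Gamma\subset A^n(\Qb)$, put
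\[
V(\varphi,\Gamma,\varepsilon):=V(\Qb)\cap\big(\Ker\varphi+\Gamma+\{z:\hh(z)\le\varepsilon\eta(A)\}\big).
\]
We call $\varphi$ \emph{admissible} for $V$ if the codimension $g\rk\varphi$ of $\Ker\varphi$ exceeds $\dim(V-V)$, where $g=\dim A$. This holds whenever $g\rk\varphi>2\dim V$. A \emph{proper coset} is a translate of a proper abelian subvariety of $A^n$.

\begin{theorem}\label{thm:main}
Given $g,n,\delta,r$, there are $\varepsilon,c>0$ with the following property. Let $(A,L)$ have dimension $g$ and degree at most $\delta$, let $V\subset A^n$ be a subvariety of degree at most $\delta$, and let $\Gamma$ have rank at most $r$.
\begin{enumerate}
\item For each admissible $\varphi$, the set $V(\varphi,\Gamma,\varepsilon)$ is covered by at most $c$ proper cosets of degree at most $c$.
\item The union of the sets $V(\varphi,\Gamma,\varepsilon)$, over all admissible $\varphi$ with entries bounded by $T\geq2$, is covered by at most $c(\log T)^\kappa$ such cosets. Here $\kappa=\binom{n^2+2gn}{n^2}$.
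\end{enumerate}
\end{theorem}

\begin{remark}
This falls short of the strongest statement one might hope for. That statement would only require codimension greater than $\dim V$, would have no factor $(\log T)^\kappa$, and would allow subgroups defined by arbitrary endomorphisms. We do not prove it. Our constants are also not effective.
\end{remark}

\subsection{Earlier work}
For exact relations, the Zilber--Pink conjecture in a fixed abelian variety over $\Qb$ was proved for curves, and under a non-degeneracy hypothesis, by Habegger and Pila \cite{HP}. The general case is proved in a recent preprint of OpenAI \cite{OAI}, which gives no uniform bounds, and it extends to $\C$ by \cite{BD}. Non-degenerate subvarieties of abelian schemes are treated in \cite{BCGT}. Dill and Ottolini \cite{DO} report that proofs of Zilber--Pink for all mixed Shimura varieties have since been announced by Alp\"oge with a collaborator, and by OpenAI. We do not use these, and in view of them we claim no novelty for the case $\varepsilon=0$ of our theorems. The Zilber--Pink conjecture makes no assertion about $\varepsilon>0$.

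For $\varepsilon>0$ and $\varphi$ the identity, Theorem \ref{thm:main} belongs to Poonen's `Mordell--Lang plus Bogomolov' \cite{poonen}, whose uniform versions are due to Gao--Ge--K\"uhne \cite{GGK} and Ge \cite{ge}. Applying those results to $\varphi(V)$ gives constants depending on the degree of $\varphi(V)$, and hence on $\varphi$. The point of Theorem \ref{thm:main} is that the number of exceptions does not grow with $\varphi$, while the permitted height of $\varphi(x)$ grows quadratically.

Our proof has the same outline as that of \cite{OAI}. The separation of heights into scales, the limiting real projector, the copying of the slower coordinates, and the joint use of Vojta's method \cite{faltings} and the Ullmo--Zhang argument \cite{ullmo}, \cite{zhang98} are all found there, for a fixed $A$. When $A$ varies, its height can be as large as that of the points, and the points may have no non-trivial conjugates over a field of definition of $A$. We meet the first difficulty with a Bogomolov inequality which is linear in the height at each scale separately (Proposition \ref{prop:bog}). We meet the second by using an indiscernible sequence of solutions in place of a Galois orbit.

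\section{Sizes and real subspaces}

\subsection{Sizes}
Fix a non-principal ultrafilter on $\mathbb N$, and let $F$ and $\sR$ be the ultrapowers of $\Qb$ and $\R$. A variety, morphism or line bundle over $F$ is represented by a sequence of such objects over $\Qb$ of bounded complexity. Heights and arithmetic intersection numbers are computed term by term, and lie in $\sR$. They are normalised by the degree of the number field, as are all sums over places. The symbols $O$, $o$ and $\asymp$ refer to ordinary real constants. For geometric arguments we fix an isomorphism $F\simeq\C$.

For $H\geq1$ in $\sR$, the elements of height $O(H)$ form an algebraically closed subfield $F_H\subset F$. If $H$ is infinite, those of height $o(H)$ form an algebraically closed subfield $F_{<H}$.

Let $B/F$ be an abelian variety and $Z\subset B$ a subvariety, possibly a point. With a polarisation and a level structure, $(B,Z)$ defines a point $s$ of a relative Hilbert scheme over a moduli space of abelian varieties. Put $\size(B,Z)=1+h(s)$. Up to $\asymp$, this is the least $H$ such that $(B,Z)$ descends to $F_H$. Define $\size(B)$ likewise. Abelian subvarieties, quotients and homomorphisms descend with the abelian varieties involved. We use the following standard facts.
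\begin{enumerate}
\item[(S1)] $\size(B,x)\asymp\size(B)+\hh(x)$ for $x\in B(F)$.
\item[(S2)] Suppose that $(B,Z)$, a rigidified symmetric very ample $L$, and a basis of its sections are defined over $F_H$. At each place $v$, the canonical metric and the metric defined by the basis differ by a factor at most $e^{c_v}$, with $\sum_vc_v=O(H)$. Moreover $\overline L^{\dim Z+1}\cdot Z=O(H)$.
\item[(S3)] $h_{\rm Fal}(B)=O(\size(B))$.
\end{enumerate}
The first two follow by spreading out over a $\Qb$-variety and applying Tate's telescoping argument. The third is the comparison of the Faltings height with a moduli height.

\subsection{Real subspaces}
Write $\Omega(B)$ for the space of invariant $1$-forms on $B$. We call $\Lambda\subset\Omega(B)$ \emph{real} if $\Lambda=f^*\Omega(B')$ for some $f\in\Hom(B,B')\otimes\R$. By Poincar\'e reducibility, real subspaces are closed under sums, intersections, images and preimages, and $f_1^*\Omega\subset f_2^*\Omega$ if and only if $f_1$ factors through $f_2$. We attach to $\Lambda$ the nef class $M=f^*L'\in\NS(B)_\R$, with $L'$ ample. Its Hermitian form is $\sum|\omega_a|^2$ for a basis $(\omega_a)$ of $\Lambda$.

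Each $D\in\NS(B)_\R$ has a symmetric rigidified representative with a canonical adelic metric $\overline D$, which is nef if $D$ is. Its height $\hh_D$ extends to $\sR$-linear combinations $u$ of points. We say that $\Lambda$ is \emph{small at} $u$ if $\hh_M(u)=o(1)$. This is independent of $f$, and passes to real subspaces and to sums.

From now on we consider products
\[
Z=\prod_{j=1}^mZ_j\subset B=\prod_{j=1}^mB_j,\qquad d_j=\dim Z_j,\qquad d=\dim Z,
\]
with each $Z_j$ irreducible. We put $L=\sum L_j$, where $L_j$ is symmetric and very ample on $B_j$. A tuple $t=(t_j)$ of positive scalars is a real endomorphism of $B$. Put $D_t=t^*D$ and $[t]=\prod t_j^{2d_j}$. Since $t$ preserves the tangent spaces of $Z$,
\begin{equation}\label{eq:hom}
D_{1,t}\cdots D_{d,t}\cdot Z=[t]\;D_1\cdots D_d\cdot Z .
\end{equation}
For $D$ nef, put $q_D(t)=[t]^{-1}\,\overline D_t^{\,d+1}\cdot Z$. Expanding shows that $q_L(t)$ is a positive combination of the numbers $t_j^2\,\overline L_j^{\,d_j+1}\cdot Z_j$. As $CL-D$ is nef for large $C$, we have $0\le q_D\le C^{d+1}q_L$. The polynomial $\overline D_t^{\,d+1}\cdot Z$ is therefore divisible by $[t]$, and $q_D$ is a quadratic form in $t$. If $Z_j=-Z_j$ for all $j$, then $q_D$ is even in each variable, so
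\begin{equation}\label{eq:diag}
q_D(t)=\sum_jq_{D,j}\,t_j^2,\qquad q_{D,j}\ge0 .
\end{equation}

\subsection{The Ax--Schanuel theorem}
We use Ax's theorem \cite{ax} in the form of \cite[Theorem 5.3]{HP}.

\begin{theorem}[Ax]\label{thm:ax}
Let $C$ be a complex abelian variety, $U\subset\Lie C$ a linear subspace, and $\mathcal F$ an irreducible analytic germ in $U$ through $0$. If the Zariski closure $Y$ of $\exp\mathcal F$ generates $C$, then $\dim Y+\dim U\ge\dim C+\dim\mathcal F$.
\end{theorem}

Given a subspace $\Lambda\subset\Omega(B)$, put $K(z)=\Ker(\Lambda\to T_z^*Z)$ for general $z\in Z$. Let $\cK$ be the span of these kernels.

\begin{lemma}\label{lem:ax}
Suppose that $\cK$ vanishes on no non-zero abelian subvariety of any $B_j$. Then $\Lambda\to T^*_zZ$ is surjective for general $z$, and $\cK=\Lambda$.
\end{lemma}

\begin{proof}
Let $G$ be the largest abelian subvariety of $B$ on which $\cK$ vanishes, and let $Z'$ and $Z_j'$ be the images of $Z$ and $Z_j$ in $B/G$. The general kernels of $\cK\to T^*Z'$ are again the spaces $K(z)$. Their annihilators are the spaces $T_zZ'+\cK^\perp$. There are only countably many abelian subvarieties, so for very general $z\in Z'$,
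\begin{equation}\label{eq:noC}
\Lie C\not\subset T_zZ'+\cK^\perp\quad\text{for every non-zero abelian subvariety }C\subset B/G .
\end{equation}

Suppose that $\cK\to T_z^*Z'$ is not surjective. The closed forms in $\cK$ then define a foliation whose leaf $\mathcal F$ through $z$ has positive dimension. Let $Y$ be its Zariski closure, let $C$ be generated by $Y-z$, and put $U=\cK^\perp\cap\Lie C$. At the points $y\in\mathcal F$ where $Y$ is smooth, we have $T_yY\cap U=T_y\mathcal F$. By Theorem \ref{thm:ax}, $\Lie C=T_yY+U\subset T_yZ'+\cK^\perp$. Letting $y\to z$ contradicts \eqref{eq:noC}.

Next, the sum map $\prod Z_j'\to Z'$ is generically finite. Otherwise the fibre over $z$ contains an irreducible curve whose image $Y$ in some $Z'_j$ is a curve. Then $Y+(z-y)\subset Z'$ for all $y\in Y$, so all tangent lines of $Y$ lie in $T_zZ'$. They span the Lie algebra of an abelian subvariety, again contradicting \eqref{eq:noC}.

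Since each $G\cap B_j$ is finite, $Z\to Z'$ is generically finite. Hence $\cK$ surjects onto $T_z^*Z$, and $\Lambda=\cK+K(z)=\cK$.
\end{proof}

We call $(Z,\Lambda)$ \emph{reduced} if $\Lambda$ is real and the hypothesis of Lemma \ref{lem:ax} holds. Any pair with $\Lambda$ real has a \emph{reduction}. To form it, divide each $B_j$ by the largest abelian subvariety on which $\cK$ vanishes, replace $Z_j$ by its image, intersect $\Lambda$ with the forms on the quotient, and discard zero factors. This does not change the kernels $K(z)$.

Let $M$ be attached to $\Lambda$. On $B^N$ we consider the classes
\[
M^{(1)}=\sum_{i\le N}\mathrm{pr}_i^*M,\qquad M^{(2)}=\sum_{i<N}(\mathrm{pr}_i-\mathrm{pr}_{i+1})^*M\le4M^{(1)} .
\]

\begin{lemma}\label{lem:num}
If $(Z,\Lambda)$ is reduced, then $M^{(1)}$ and $M^{(2)}$ are big on $Z^N$ for large $N$. Consider a flat family of products over a connected base, with integral fibres, and with $\Lambda$ defined by a fixed real combination $f$ of homomorphisms. If one fibre is reduced, then all are.
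\end{lemma}

\begin{proof}
The map $\Lambda\to T_z^*Z$ is generically surjective if and only if $M^d\cdot Z>0$. Assume this. A tangent vector $(u_i)$ to $Z^N$ at $(z_i)$ is null for $M^{(2)}$ exactly when all the $u_i$ define the same linear form on $\Lambda$. The forms so obtained are those vanishing on $\sum K(z_i)$. Thus $\cK=\Lambda$ if and only if $M^{(2)}$ is big for large $N$.

Both conditions are numerical, hence constant in the family. Finally write $f=\sum r_af_a$, with the $f_a$ integral and the $r_a$ linearly independent over $\Q$. The largest abelian subvariety of $B_j$ on which $\Lambda$ vanishes is the identity component of $B_j\cap\bigcap\Ker f_a$. Its dimension is also constant.
\end{proof}

\section{A Vojta inequality}

\subsection{The product theorem}
Recall that the index of a form of multidegree $(w_j)$ on $\prod\PP^{d_j}$ at a point is its order of vanishing when the coordinates of the $j$th factor have weight $1/w_j$.

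\begin{theorem}[Faltings, Evertse]\label{thm:prod}
Given $(d_j)$ and $\sigma>0$, there is a constant $C$ with the following property. Let $P\ne0$ be a form over $\Qb$ of multidegree $(w_j)$, with $w_j/w_{j+1}\ge C$. The points where $P$ has index at least $\sigma$ lie in at most $C$ proper product subvarieties $\prod U_j$, each satisfying
\[
\deg U_j\le C,\qquad w_jh(U_j)\le C(w_1+h(P)).
\]
\end{theorem}

This is \cite[Theorems 1 and 2]{evertse}, except that the number of subvarieties is not recorded there, so we explain the count. Put $\sigma'=\sigma/(d+1)$. For dimension reasons, each point in question lies on a common component of the loci of index $>a\sigma'$ and of index $>(a+1)\sigma'$, for some integer $0\le a<d$. The cited theorems say that such a component is a product satisfying the stated bounds. (If $m=1$, add a dummy factor $\PP^1$.)

Let its factors have codimensions $b_j$, with sum $b$. Restricting to a transversal coordinate slice shows that its multiplicity, in the scheme cut out by the derivatives of weight at most $a\sigma'$, is at least $(\sigma'^b/b!)\prod w_j^{b_j}$. By B\'ezout's inequality \cite[Proposition 2.3]{faltings}, the multiplicities of all the components with given $a$ and $(b_j)$ sum to at most $b!\prod w_j^{b_j}$. This bounds their number.

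\subsection{The inequality}

\begin{proposition}\label{prop:vojta}
Let $H_1,\ldots,H_m\geq1$ satisfy $H_j=o(H_{j+1})$, and put $t_j=H_j^{-1/2}$. Suppose that $d_j>0$ and $\size(B_j,Z_j)\le\theta H_j$ for all $j$, where $\theta=O(1)$. Let $M$ be nef, with $M^d\cdot Z>0$. Let $\Sigma$ be a family of points $z\in Z(F)$ such that $\hh_M(tz)=o(1)$, and such that $\hh_L(tz)$ is bounded by a fixed real number. Assume one of the following.
\begin{enumerate}
\item[(a)] $\theta=o(1)$, $\Sigma=\{z\}$, and each $z_j$ is a generic point of $Z_j$ over $F_{<H_j}$.
\item[(b)] $\Sigma$ is infinite, and for each $j$ the points $z_j$, $z\in\Sigma$, are independent generic points of $Z_j$ over a countable field of definition.
\end{enumerate}
Then $q_M(t)=o(1)$. If $\theta=o(1)$, then for every real $\epsilon>0$ some $z\in\Sigma$ has $\hh_L(tz)<\epsilon$.
\end{proposition}

\begin{proof}
We may change the $t_j$ by factors $1+o(1)$, and so take them rational term by term. For $D\in\NS(B)_\Q$ and $\mu\in\sR$, say that $\overline D_t-\mu$ is \emph{effective} if, term by term, some multiple $kD_t$ has a non-zero section $s$ on $Z$ with $\sum_v\log\|s\|_{v,\sup}\le-k\mu$. We first prove:
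\begin{equation}\label{eq:claim}
\begin{gathered}
\text{if $\mu=O(\theta)$ and $\overline D_t-\mu$ is effective, then for every real $\epsilon>0$}\\
\text{some $z\in\Sigma$ has $\hh_D(tz)\ge\mu-\epsilon$.}
\end{gathered}
\end{equation}

\emph{The index.} Choose finite linear projections $\pi_j:Z_j\to\PP^{d_j}$ over $F_{\theta H_j}$, and put $\pi=\prod\pi_j$. In case (b), we discard finitely many points so that the rest remain independent and generic over these choices. In both cases $\pi$ is \'etale at the points of $\Sigma$.

Fix an integer $C_1$ such that $C_1L-D$ is ample. After replacing $s$ by a power, the arithmetic Hilbert--Samuel theorem \cite{zhang95} gives a non-zero section $s'$ of $k(C_1L-D)_t$ on $Z$ with $\sum_v\log\|s'\|_{v,\sup}\le k\theta$. The norm of $ss'$ under $\pi$ is a form $P\ne0$ of multidegree $w_j=C_1kt_j^2\deg\pi$. By (S2), $h(P)=O(k\theta)$. Also $w_1=O(k\theta)$, since $\theta H_1\ge1$.

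Fix a real $\sigma>0$. The subvarieties $U_j$ given by Theorem \ref{thm:prod} have bounded degree and are defined over $F_{\theta H_j}$. In case (a), genericity shows that no proper $U_j$ contains $\pi_j(z_j)$. In case (b), a proper $U_j$ contains only finitely many of the $\pi_j(z_j)$. So $P$ has index less than $\sigma$ at $\pi(z)$ for some $z\in\Sigma$. As $s$ divides $P$ in the local ring at $z$, it has a non-zero Taylor coefficient $s_{\mathbf a}$, in the affine coordinates of $\prod\PP^{d_j}$, with $|\mathbf a_j|\le\sigma w_j$ for all $j$. Taking $\mathbf a$ minimal, $s_{\mathbf a}$ is a well-defined element of the fibre of $kD_t$ at $z$.

\emph{Local estimates.} The point $z_j$ and all the data of the $j$th factor have height $O(H_j)$. The implicit function theorem therefore gives radii $r_{j,v}\le1$ with
\[
\sum_v\log(1/r_{j,v})=O(H_j)
\]
such that $\pi_j$ has an analytic inverse on the open polydisc of radius $r_{j,v}$ about $\pi_j(z_j)$, along which the affine coordinates of $B_j$ move by at most $1$. The implied constant depends only on the height bounds and on the $\Qb$-locus of the data together with $z_j$. So it is independent of $z\in\Sigma$.

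Let $v$ be finite. By Raynaud's uniformisation \cite{BL}, an open polydisc maps into a coset of the kernel of reduction of $B$. Indeed, the map lifts to the Raynaud extension, units on a polydisc have constant absolute value, and a semiabelian variety contains no complete rational curve or affine line. On such a coset, a canonically metrised line bundle has a trivialisation of constant norm.

Let $v$ be infinite, and lift the inverse of $\pi_j$ to a map $\zeta$ into $\Lie B_j$ vanishing at the centre. The local potential of $\overline L_j$ is a fixed multiple of $\|\zeta\|^2$ plus a pluriharmonic function, and by (S2) its oscillation is $O(1+c_v)$. Averaging over tori and using Cauchy's inequality, we can arrange that $\|\zeta\|\le\rho$ by shrinking $r_{j,v}$ by a factor $\asymp\rho(1+c_v)^{-1/2}$. Here $\rho\in(0,1)$ is a real parameter. On the product of the smaller polydiscs, $\overline D_t$ has a trivialisation of logarithmic norm $O(\rho^2)$.

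Now apply Cauchy's inequality to $s_{\mathbf a}$ at every place, and sum. Since $w_jH_j=O(k)$, we obtain
\[
\hh_D(tz)=-\frac1k\sum_v\log\|s_{\mathbf a}\|_v\ge\mu-O\big(\sigma(1+\log\rho^{-1})\big)-O(\rho^2).
\]
Choosing first $\rho$ and then $\sigma$ proves \eqref{eq:claim}.

\emph{Conclusion.} Let $M'\ge M$ be an ample rational class, so close to $M$ that $\hh_{M'}(tz)<\epsilon$ on $\Sigma$. By Hilbert--Samuel, \eqref{eq:claim} applies with
\[
D=M',\qquad\mu=\frac{q_{M'}(t)}{(d+1)M'^d\cdot Z}-\epsilon\theta .
\]
This gives $q_M(t)\le q_{M'}(t)=O(\epsilon)$, which proves the first assertion.

Suppose now that $\theta=o(1)$. Fix a rational $\alpha>0$ with $M^d\cdot Z>d\alpha\,M^{d-1}L\cdot Z$. The same inequality holds for $M'$ close to $M$. By Yuan's theorem \cite[Theorem 2.2]{yuan}, a difference $\overline N_1-\overline N_2$ of nef bundles is big if $\overline N_1^{d+1}>(d+1)\overline N_1^d\overline N_2$. By \eqref{eq:hom} and (S2), this holds for $\overline N_1=\overline M'_t+C_2\theta$ and $\overline N_2=\alpha\overline L_t$, where $C_2$ is a large real number. Applying \eqref{eq:claim} with $D=M'-\alpha L$ and $\mu=-C_2\theta$, we find $z\in\Sigma$ with $\alpha\hh_L(tz)\le2\epsilon+o(1)$. As $\alpha$ does not depend on $\epsilon$, we are done.
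\end{proof}

\section{A Bogomolov inequality at each scale}

\begin{proposition}\label{prop:bog}
Let $(Z,\Lambda)$ be a reduced pair over $F$, with attached class $M$. Suppose that each $Z_j$ is symmetric and that $Z_j-Z_j$ generates $B_j\neq0$. Then for every $j$,
\[
\size(B_j,Z_j)=O(q_{M,j}).
\]
\end{proposition}

The other factors may have much larger size than $(B_j,Z_j)$, so no error term involving them is allowed. We take $j=1$. We first show that the other factors can be moved without changing $q_{M,1}$. We then treat infinite and finite size separately.

\subsection{Spreading out}\label{ss:spread}
Spread the data out over a smooth affine variety $S/\Qb$, so that the given pair is the fibre at a generic point $s\in S(F)$. After shrinking $S$, the families $\mathcal Z_j\to S$ are flat with integral fibres and have simultaneous resolutions. All complex fibres then satisfy the hypotheses of the proposition, by Lemma \ref{lem:num}. We may also assume that the first factor is pulled back along a smooth morphism $S\to S_1$ with irreducible fibres, where $S_1$ is quasi-finite over the moduli space of pairs $(B_1,Z_1)$.

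We use the adelic line bundles of Yuan and Zhang \cite[Chapters 4--6]{YZ}. For $D$ rational and ample, and $t$ rational, the Deligne pairing
\[
Q_D(t)=[t]^{-1}\langle\overline D_t,\ldots,\overline D_t\rangle_{\mathcal Z/S}
\]
is a nef adelic line bundle on $S$, whose height at a point is the number $q_D(t)$ of the fibre. These bundles span a finite-dimensional space, and the definition extends polynomially to real $D$. The argument for \eqref{eq:diag}, applied to the ordering by nefness, shows that $Q_D(t)=\sum t_j^2Q_{D,j}$ modulo numerical equivalence.

The curvature of $Q_D(t)$ is a fibre integral of a power of the Betti form. Let $\xi$ be a tangent vector to $S(\C)$. Lift it to $\mathcal Z_j$ at a smooth point $z_j$, and let $\nu_j(z_j)\in\Lie B_j/T_{z_j}Z_j$ be its vertical component with respect to the Betti foliation. Suppose that $D$ is attached to a real subspace and is big on $Z$. A Gram determinant computation shows that the curvature in the direction $\xi$ is a constant multiple of
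\begin{equation}\label{eq:curv}
\int_Z\big\|\,(t_j\nu_j(z_j))_j\big|_{K(z)}\big\|^2\,c_1(D)^d .
\end{equation}
Here $K(z)$ is formed from that real subspace, and we regard a normal vector as a linear form on it.

\begin{lemma}\label{lem:indep}
The function $q_{M,1}$ on $S(\Qb)$ is constant on the fibres of $S\to S_1$.
\end{lemma}

\begin{proof}
By continuity we may replace $M$ by an ample rational class $D$. Restrict $Q=Q_{D,1}$ to a smooth curve mapping to a fibre. Along this curve $\nu_1=0$, so the curvature of $Q$ vanishes by \eqref{eq:curv}. The degree of an integrable adelic line bundle is the integral of its curvature \cite{guo}, so $\deg Q=0$. Also $Q^2\ge0$, as $Q$ is a limit of nef classes.

By the Hodge index theorem of Faltings and Hriljac, which passes to limits of models, the arithmetic intersection pairing is negative semidefinite on classes of degree zero. Hence $Q$ is orthogonal to all such classes. For any two points $a,b$ of the curve, $h_Q(a)-h_Q(b)$ is a limit of these intersection numbers: equip $a-b$ with Green functions supported in shrinking neighbourhoods of $a$ and $b$. So it vanishes. Finally, any two points of a fibre are joined by a curve.
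\end{proof}

We may therefore replace $S$ by a multisection of $S\to S_1$, and $s$ by a point of it with the same image in $S_1$. From now on $S$ is quasi-finite over the moduli space of pairs $(B_1,Z_1)$, and $\size(B_1,Z_1)\asymp1+h(s)$.

\subsection{Infinite size}

\begin{lemma}\label{lem:pos}
If $\dim S>0$, the curvature of $Q_{M,1}$ is positive definite at some point of $S(\C)$.
\end{lemma}

\begin{proof}
Suppose not. The curvature is a closed semipositive $(1,1)$-form, so its kernel is integrable where its rank is maximal. Hence it vanishes on a disc $\Delta\subset S(\C)$, with coordinate $u$. By \eqref{eq:curv}, $K(z)$ annihilates $\nu_1(z_1)$ over $\Delta$. We will show that $\Delta$ has countable image in the moduli space, which is absurd.

\emph{Removing the other factors.} Write $Z=Z_1\times Z'\subset B_1\times B'$. Let $E\subset\Omega(B_1)$ be the projection of $\Lambda$, and put $K_1(z_1)=\Ker(E\to T_{z_1}^*Z_1)$. The pair $(Z_1,E)$ is reduced. Let $\Lambda(z_1)\subset\Lambda$ be the preimage of $K_1(z_1)$. For very general $z_1$, the span of the spaces $K(z_1,z')$ vanishes on no non-zero abelian subvariety of any $B_j$, by countability. Lemma \ref{lem:ax}, applied to $Z'$ and the projection of $\Lambda(z_1)$ to $\Omega(B')$, then shows that these spaces span $\Lambda(z_1)$. Consequently
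\begin{equation}\label{eq:null}
K_1(z_1)\text{ annihilates }\nu_1(z_1).
\end{equation}

\emph{The forms in $E$ have constant periods.} Write $B_{1,u}=\C^l/\Pi(u)\Z^{2l}$, with $\Pi$ holomorphic. The Betti coordinate of $\zeta\in\C^l$ is $b_+(\zeta)+b_-(\zeta)$, where $b_+$ is linear and $b_-$ is an antilinear bijection onto $\Ker\Pi\subset\C^{2l}$. For fixed $u$, the vector $\nu_1$ is locally a holomorphic function minus $\Pi'b_-(\zeta)$.

Let $\omega(z_1)$ be a local holomorphic section of $K_1$. By \eqref{eq:null}, $\omega(z_1)\Pi'b_-(\zeta(z_1))$ is holomorphic in $z_1$. Treating $z_1$ and $\bar z_1$ as independent variables, we see that $\omega(z_1)\Pi'b_-(\zeta(y))$ does not depend on $y\in Z_1$. The tangent spaces of $Z_1$ span $\C^l$, and the spaces $K_1(z_1)$ span $E$. So $\omega\Pi'$ vanishes on $\Ker\Pi$ for all $\omega\in E$. That is, the Gauss--Manin derivative of $E$ lies in $H^{1,0}$.

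Being real, $E$ is the intersection of $H^{1,0}$ with a flat subspace of $H^1$. It is therefore flat. A flat basis gives closed holomorphic forms $\omega_a=d(\omega_a(u)\zeta)$ on the total space over $\Delta$, which vanish on the Betti leaves. By \eqref{eq:null}, they have generic rank $d_1$ on the $(d_1+1)$-dimensional space $\mathcal Z_1|_\Delta$.

\emph{The Gauss map.} On each fibre, the map $z_1\mapsto K_1(z_1)$ is generically finite. Indeed, $K_1(z_1)$ vanishes on the abelian subvariety generated by the differences of points of a component of the fibre of this map. For very general $z_1$, that subvariety is zero because $(Z_1,E)$ is reduced. In particular $Z_1$ has finite stabiliser.

Number the forms so that the first $d_1$ are generically independent, and write
\[
\omega_a=\sum_{b\le d_1}f_{ab}\,\omega_b,\qquad df_{ab}=\sum_{c\le d_1}f_{abc}\,\omega_c .
\]
Locally $\omega_a=dx_a$, and by the rank condition every $x_a$ is a function of $x_1,\ldots,x_{d_1}$ alone. The same is then true of the $f_{ab}$ and $f_{abc}$, which are rational on each fibre. After shrinking $\Delta$, they define generically finite dominant maps from the $Z_{1,u}$ to one fixed variety. Let $R$ be a smooth projective model of it.

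The $df_{ab}$ have rank $d_1$, so the displayed equations express each $\omega_a$ as the pullback of a rational form on $R$. This form is regular because its pullback is. Now $E$ vanishes on no non-zero abelian subvariety of $B_{1,u}$. Hence a multiple of the inclusion $Z_{1,u}\to B_{1,u}$ factors, up to translation, through $R$ and a surjection $\Alb(R)\to B_{1,u}$. This leaves countably many possibilities for $(B_{1,u},Z_{1,u})$ up to translation. As the stabiliser is finite, only finitely many translates are symmetric.
\end{proof}

Suppose that $h(s)$ is infinite. Let $Q'=Q_D(t)$, with $D$ ample and rational close to $M$, and $t$ rational close to $(1,0,\ldots,0)$. By Lemma \ref{lem:pos}, the geometric top self-intersection of $Q'$ is bounded below independently of these choices. By Siu's inequality, there is a real $c>0$, also independent of them, such that $Q'-c\,\mathcal O(1)$ is geometrically big. So $h_{Q'}\ge ch-O(1)$ on a dense open subset of $S$ (see \cite[\S\S5.2--5.4]{YZ}), and in particular at $s$. For sufficiently close choices, $|h_{Q'}(s)-q_{M,1}|\le\frac c2(1+h(s))$. Thus $h(s)=O(q_{M,1})$, as required.

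\subsection{Finite size}
Suppose that $h(s)=O(1)$ and, for a contradiction, that $q_{M,1}=o(1)$. Take $t=(1,\tau,\ldots,\tau)$ with $\tau$ infinitesimal. Then $q_M(t)=o(1)$. After an infinitesimal change, we may take $t$ rational, and $M$ rational and ample, term by term.

Fix $N$ as in Lemma \ref{lem:num}. On each complex fibre and for $a=1,2$, let $\mu_a$ be the image in $Z_1^N$ of the probability measure proportional to $c_1(M^{(a)})^{Nd}$. These measures are unchanged on scaling by $t$, and have continuous densities on the smooth locus. At a general point of the diagonal, the density of $\mu_1$ is positive. That of $\mu_2$ is zero, because the vectors tangent to the diagonal of $Z_1^N$ are null for $M^{(2)}$. So $\mu_1\neq\mu_2$ on every fibre.

Since $s$ has bounded height, a positive proportion of its conjugates lie in a fixed compact subset of $S(\C)$. By a partition of unity, there is a smooth function $\psi$ on the family of the $B_1^N$ with $\int\psi\,(\mu_1-\mu_2)\ge1$ over this compact set. Use $\psi$ at the places corresponding to those conjugates, and $0$ at the others, to define a metric on the trivial bundle. Let $I_a$ be the average of $\int\psi\,\mu_a$ over the infinite places. Then $I_1-I_2$ is not infinitesimal.

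For a large real $C$, both bundles $C(\sum_i\mathrm{pr}_i^*\overline L_1+1)\pm\psi$ are nef. Yuan's inequality \cite[Theorem 2.2 and \S3]{yuan}, with \eqref{eq:hom} and (S2), shows that for small real $\beta$ of either sign the essential minimum of $\overline M^{(a)}_t+\beta\psi$ on $Z^N$ is at least $\beta I_a-O(\beta^2)$. By Zhang's inequality \cite{zhang95}, the essential minimum of $\overline M_t^{(1)}$ is $O(q_M(t))=o(1)$.

Take a sufficiently general point $x$ of infinitesimal $M_t^{(1)}$-height. Its $M^{(2)}_t$-height is also infinitesimal. Using $\pm\beta$, we get $|h_\psi(x)-I_a|\le O(|\beta|)+o(1)$ for $a=1,2$. Thus $I_1-I_2=o(1)$. This contradiction completes the proof of Proposition \ref{prop:bog}.

\section{Indiscernible solutions}

Call two matrices in the ultrapower of $M_n(\Z)$ \emph{comparable} if $|P(\varphi)|\asymp|P(\varphi')|$ for every rational polynomial $P$ of degree at most $2gn$ in the entries. An \emph{internal} set is an ultraproduct of sets.

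\begin{proposition}\label{prop:core}
Let $A/F$ have dimension $g$, and let $Y\subset A^n$ be an irreducible subvariety contained in no proper coset. Let $\Gamma$ be an ultraproduct of groups of rank at most $r$, let $\varepsilon=o(1)$, and let $\Phi$ be an internal set of pairwise comparable matrices which are admissible for $Y$. Then $\bigcup_{\varphi\in\Phi}Y(\varphi,\Gamma,\varepsilon)$ is not Zariski dense in $Y$.
\end{proposition}

Suppose that it is dense. Fix a countable algebraically closed field $k_0$ of definition for $A$ and $Y$. By Ramsey's theorem and the countable saturation of ultraproducts, there is a sequence $(y^i,\varphi^i)_{i\in\Q}$, with $\varphi^i\in\Phi$ and $y^i\in Y(\varphi^i,\Gamma,\varepsilon)$, which has two properties.
\begin{enumerate}
\item The $y^i$ are independent generic points of $Y$ over $k_0$.
\item The sequence is \emph{indiscernible}: a first-order statement which holds for one increasing tuple of indices holds for all of them.
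\end{enumerate}
In (2) we use a countable language containing heights, $\Gamma$, and constants for $k_0$ and for the sizes of the quotients of $A^n$. Put $W=Y-Y$. For $a<b$, the point $x^{ab}=y^b-y^a$ is generic in $W$ over $k_0$.

\subsection{Scales}
For each $H$, there is a largest quotient of $A^n$ which, together with the image of $x^{ab}$, has size $O(H)$. These quotients form a chain. After an isogeny, we may therefore replace $A^n$ by a product $A_1\times\cdots\times A_m$ whose partial products $A_{\le j}$ are the non-zero members of the chain. Put
\[
H_j^{ab}=\size(A_j)+\hh(x_j^{ab}).
\]
Then $H_j^{ab}=o(H_{j+1}^{ab})$, and
\begin{equation}\label{eq:min}
\begin{gathered}
\text{a quotient which, with the image of $x^{ab}$, has size $o(H_j^{ab})$}\\
\text{factors through $A_{<j}$.}
\end{gathered}
\end{equation}
By indiscernibility, one decomposition serves for all $a<b$. By (S3), $\eta(A)=O(H_j^{ab})$. Let $W_{\le j}$ be the image of $W$ in $A_{\le j}$, and put $e_j=\dim W_{\le j}-\dim W_{<j}$. Thus $\sum e_j=\dim W$.

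By the triangle inequality, the two largest of $H_j^{12}$, $H_j^{13}$, $H_j^{23}$ have the same order. If $H_j^{12}\asymp H_j^{23}$, then also $H_j^{13}\asymp H_j^{34}\asymp H_j^{23}$. So there are three possibilities for the order of $H_j^{ab}$.
\begin{enumerate}
\item[(i)] It is independent of $a$ and $b$.
\item[(ii)] It depends only on $b$, and strictly increases with $b$.
\item[(iii)] It depends only on $a$, and strictly decreases with $a$.
\end{enumerate}
We call $j$ \emph{stable} in case (i), and \emph{moving} otherwise.

Define a point $y^*$ by $y_j^*=y_j^1$ in case (iii), and $y_j^*=y_j^0$ otherwise. From now on $0<i<1$, and $x^i=y^i-y^*$. Put $H_j^i=\size(A_j)+\hh(x_j^i)$ for moving $j$, and $H_j^i=H_j:=H_j^{01}$ for stable $j$. Put $t_j^i=(H_j^i)^{-1/2}$ and $u^i=t^ix^i$, so that $\hh(u^i)=O(1)$.

The numbers $H_j^i$ with $j$ moving have pairwise distinct orders. Indeed, if $H_j^i\asymp H_l^{i'}$ with $i\ne i'$, then varying $i'$ shows that $l$ is stable. If $H_j^i\asymp H_l^i$, then this holds for all $i$, so $j$ and $l$ fall under the same case, and hence $j=l$.

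\subsection{The limiting relation}
Let $p^i\in\End(\prod A_j)\otimes\sR$ be the self-adjoint idempotent with the same kernel as $\varphi^i\circ(t^i)^{-1}$. Its standard part $p$ is independent of $i$. The real subspace $\Lambda=p^*\Omega(\prod A_j)$ satisfies
\begin{equation}\label{eq:excess}
\dim\Lambda=g\rk\varphi^i>\textstyle\sum e_j .
\end{equation}

\begin{lemma}\label{lem:split}
The subspace $\Lambda$ is small at $u^i-u^{i'}$ for all $i,i'$. It is a direct sum $\Lambda_{\rm st}\oplus\Lambda_{\rm mv}$ of real subspaces supported on the stable and on the moving factors.
\end{lemma}

\begin{proof}
Write $y^i=h+\gamma+z$, with $\varphi^ih=0$, $\gamma\in\Gamma$ and $\hh(z)\le\varepsilon\eta(A)$. Then
\[
p^iu^i=p^it^i(\gamma-y^*)+p^it^iz,
\]
and the last term has height $o(1)$. So the vectors $pu^i$ are bounded, and infinitely close to the finite-dimensional space spanned by the images of $\Gamma$ and $y^*$ under endomorphisms. By compactness, some of their mutual distances are less than any given positive real number. By indiscernibility, all of them are.

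For the splitting, choose a basis of $H^1(\prod A_j,\Q)$ adapted to the product. The Pl\"ucker coordinates of $(p^i)^*H^1$ are $P_I(\varphi^i)/t^i_I$. Here the $P_I$ are rational polynomials of degree at most $2gn$, and $t_I^i$ is the product of the weights of the basis vectors in $I$. The sets $I$ for which this coordinate has maximal order are the bases of the matroid of $p^*H^1$, which does not depend on $i$.

Suppose that two bases $I$ and $I'$ differ by exchanging a vector of the $j$th factor for one of the $l$th. Then $t_j^i/t_l^i\asymp|P_I(\varphi^i)/P_{I'}(\varphi^i)|$. By comparability, the order of this ratio is independent of $i$. So $j$ is stable if and only if $l$ is. Any two bases are connected by such exchanges, so all bases have the same number of stable elements. This is equivalent to the splitting.
\end{proof}

\subsection{The moving factors}
We show that $\dim\Lambda_{\rm mv}\le\sum_{\rm mv}e_j$.

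Fix a moving $j$ and an index $i$. There are infinitely many disjoint pairs $a<b$ with $H_j^{ab}=o(H_j^i)$. The corresponding points $x^{ab}_{\le j}$ are Zariski dense in $W_{\le j}$. So $(A_{\le j},W_{\le j})$ is defined over $F_{<H^i_j}$. Now $x_j^i$ is the last coordinate of a $k_0$-generic point of $W_{\le j}$ whose other coordinates are defined over $F_{<H_j^i}$. Hence its locus $Y_j^i$ over that field has dimension at most $e_j$.

Take $N$ indices $i$, and form the product of all the $Y_j^i$. By Lemma \ref{lem:split}, the real subspace
\[
\Big\{(\omega_i)\in\Lambda_{\rm mv}^N:\sum\omega_i=0\Big\}
\]
is small at $(u_j^i)$. Suppose that its dimension $(N-1)\dim\Lambda_{\rm mv}$ exceeds $N\sum_{\rm mv}e_j$. Then the kernels $K(z)$ are non-zero, so the reduction of this pair has a non-zero factor. By \eqref{eq:min}, the image of $x_j^i$ in any non-zero quotient of $A_j$ has height $\asymp H_j^i$. In particular its locus has positive dimension. Ordering the factors of the reduction by the $H_j^i$, we contradict Proposition \ref{prop:vojta}(a). Letting $N\to\infty$ gives the claimed inequality.

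\subsection{The stable factors}
By \eqref{eq:excess}, we now have $\dim\Lambda_{\rm st}>\sum_{\rm st}e_j$. Consider the pair
\[
\prod_{j\text{ stable}}W_{\le j}\subset\prod_{j\text{ stable}}A_{\le j},\qquad
\Lambda_{\rm st}\oplus\bigoplus_{j\text{ stable}}\Omega(A_{<j}),
\]
where $\Lambda_{\rm st}$ is placed on the last coordinates of the factors $A_{\le j}$. For $0<a<b<1$, put $z^{ab}=(x_{\le j}^{ab})_j$, and put $t_j=H_j^{-1/2}$. The displayed subspace is small at $tz^{ab}$, by Lemma \ref{lem:split} and because $\hh(x^{ab}_{<j})=o(H_j)$. Infinitely many disjoint pairs $(a,b)$ give independent generic points in each factor. In particular $\size(A_{\le j},W_{\le j})=O(H_j)$.

The relative cotangent space of $\prod W_{\le j}\to\prod W_{<j}$ has dimension $\sum_{\rm st}e_j$. So some non-zero element of $\Lambda_{\rm st}$ maps to zero in it, and $K(z)\not\subset\bigoplus\Omega(A_{<j})$.

Pass to the reduction $\prod Z_j\subset\prod B_j$, with attached class $M$, and keep the notation $z^{ab}$ for the images of our points. By the previous paragraph, some quotient $B_l$ does not factor through $A_{<l}$. Each $Z_j$ is symmetric, contains $0$ and generates $B_j$, because $W$ has these properties.

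Proposition \ref{prop:vojta}(b) gives $q_M(t)=o(1)$. By \eqref{eq:diag}, $q_{M,j}=o(H_j)$ for every $j$. By Proposition \ref{prop:bog}, $\size(B_j,Z_j)=o(H_j)$ for every $j$. We can now apply Proposition \ref{prop:vojta}(b) again, with $\theta=o(1)$. Together with indiscernibility, it gives $\hh_L(tz^{ab})=o(1)$. Thus $(B_l,z_l^{ab})$ has size $o(H_l)$, contradicting \eqref{eq:min}. This proves Proposition \ref{prop:core}.

\subsection{Completion of proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\mathcal P_\nu$ be the set of integer polynomials in the entries of an $n\times n$ matrix, of degree at most $2gn$ and with coefficients bounded by $\nu$. Put two matrices in the same \emph{$\nu$-class} if, for each $P\in\mathcal P_\nu$, the two values of $|P|$ are both zero or lie in the same dyadic interval.

We claim that, for some $\nu=\nu(g,n,\delta,r)$, the union of the sets $V(\varphi,\Gamma,1/\nu)$ over the admissible $\varphi$ in any one $\nu$-class is covered by $\nu$ proper cosets of degree at most $\nu$. If not, take the ultraproduct of a counterexample for each $\nu$. Its matrices are pairwise comparable, and are admissible for every subvariety of $V$. By Proposition \ref{prop:core}, each component of the Zariski closure of the resulting set lies in a proper coset over $F$. By \L o\'s's theorem, almost all the counterexamples are then covered by boundedly many proper cosets of bounded degree. This contradiction proves the claim, and with it part (1).

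For part (2), we count the $\nu$-classes of matrices with entries bounded by $T$. Order $\mathcal P_\nu$ by increasing $|P(\varphi)|$, and extract a basis greedily. It has $\kappa$ elements. Each non-zero $P$ is a combination of the basis elements which do not come after it, so $|P(\varphi)|$ is within a bounded factor of the value of the last of these. Up to boundedly many choices, the class is therefore determined by the ordering and by the dyadic intervals of $\kappa$ integers of size $O(T^{2gn})$. There are $O((\log T)^\kappa)$ possibilities.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:curves}]
Take $V=\iota(X)^n$ and $\Gamma=0$. A proper coset of bounded degree meets $V$ in a proper closed subset of bounded degree. Let $\varphi$ have $m$ as its only non-zero row. It is admissible because $g>2n$. Given $x$, choose $w\in J(\Qb)$ with $|m|^2w=\sum m_i\iota x_i$, and put $z=(m_iw)_i$. Then $\iota x-z\in\Ker\varphi$ and $\hh(z)=\hh(\sum m_i\iota x_i)/|m|^2$. This gives (1).

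For (2), we may assume $\varepsilon\le1$. If $\lambda(x)\le\varepsilon\eta(J)$, there is a unit vector $\alpha\in\R^n$ with $\hh(\sum\alpha_i\iota x_i)\le\varepsilon\eta(J)$. Let $m$ be a nearest integer vector to $2n\sqrt{T/\varepsilon}\,\alpha$. The triangle inequality gives $\hh(\sum m_i\iota x_i)\le9\varepsilon\eta(J)|m|^2$. After dividing $\varepsilon$ by $9$, the result follows from Theorem \ref{thm:main}(2).
\end{proof}

\begin{remark}
Each of the two numerical losses has a single source. We pass from $Y$ to $Y-Y$ to obtain the symmetry used in \eqref{eq:diag} and Proposition \ref{prop:bog}. Without it, $q_M$ has cross terms linking different scales. Comparability, which causes the factor $(\log T)^\kappa$, is used only for the splitting in Lemma \ref{lem:split}.
\end{remark}

\end{document}
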